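# Three random cycles: a short proof that vertex-transitive graphs have long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenland, Longbrake, Steiner, Turcotte and Yepremyan proved, with computer assistance, that every connected vertex-transitive graph on $n\ge3$ vertices has a cycle of length $\Omega(n^{13/21})$. We give a proof of about one page, which in fact yields $n^{2/3-o(1)}$. It uses Menger's theorem, the standard exchange between two longest cycles, and one double count over three random longest cycles. Independently, we give a short proof of the second theorem of their paper, on intersections of longest cycles.

## 1. Introduction

Graphs are finite and simple. Lovász asked whether every connected vertex-transitive graph has a Hamiltonian path. Babai [1] showed that such a graph on $n\ge3$ vertices has a cycle of length $\Omega(\sqrt n)$, and DeVos [5] improved this to $\Omega(n^{3/5})$. The main theorem of Groenland et al. [6] is the bound $\Omega(n^{13/21})$.

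The arguments of Babai and DeVos are short. Passing the exponent $3/5$ has taken considerably more.

| Source | Bound | Ingredients |
|---|---|---|
| Groenland et al. [6] | $\Omega(n^{13/21})$ | computer search, linear programming, the Turán bound for the cube with a diagonal |
| Ma, Zhao [9] | $\Omega(n^{5/8})$ | classification of 4-cycles in an auxiliary graph, reroutings along up to eight paths, supersaturation |
| Norin, Steiner, Thomassé, Wollan [11] | $\Omega(n^{9/14})$ | transversals of longest paths, paths through many chords of a cycle, the Bondy–Locke theorem |
| Bucić, Christoph, Pokrovskiy, Steiner [2] | $n^{2/3-o(1)}$ | the framework of [11], sublinear expanders |
| Ma, Zhao [10] | $\Omega(n)$ | the DeVos–Mohar structure theorem, Mader's and Rado's theorems, iterated merging of cycles |

The linear bound of [10] is the best known. Before it, Li and Methuku [7] proved $n^{1-o(1)}$, as did the authors of [2] in a draft cited in [10].

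Our contribution is a much simpler proof, not a new record bound.

**Theorem 1.** *Let $G$ be a connected vertex-transitive graph on $n\ge3$ vertices, and let $L$ be the length of its longest cycles. For every integer $j\ge1$,*
$$L^{3/2}\ \ge\ 5^{-j-2}\,n^{1-1/j}.$$

Taking $j=14$ gives $L=\Omega(n^{13/21})$, the main theorem of [6]. Taking $j=\lceil\sqrt{\log n}\,\rceil$ gives $L\ge n^{2/3}e^{-O(\sqrt{\log n})}$, which recovers the circumference bound of [2].

The only rerouting in the proof is the two-path exchange already used by DeVos. Averaging over longest cycles goes back to [1, 5], and independent random copies appear in [6, Proposition 5.1].

The new step is the following. Two longest cycles $A$ and $B$ cut each other into paths, which we call gaps. DeVos blocks the routes from $A$ to $B$ with one vertex for each pair of gaps, and uses the fact that a third longest cycle must pass from $A$ to $B$ *once*. We count *how often* a random third cycle does so. The count can be bounded both above and below in terms of the number of gaps that are likely to be hit. Since the three cycles have the same distribution, this gives a recurrence, and the recurrence gives the theorem.

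Sections 2 and 3 contain the whole proof of Theorem 1. Section 4, which is not needed for it, treats the second theorem of [6].

## 2. The two-path exchange

Let $A$ and $B$ be cycles. An *$A$–$B$ path* is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. If $A$ and $B$ meet, the components of $A-V(B)$ are paths. We call them the *gaps of $A-B$*.

The following lemma is standard; see [4, 5].

**Lemma 2.** *Let $A$ and $B$ be longest cycles of a graph $G$.*

*(a) If $G$ is 2-connected, then $A$ and $B$ meet.*

*(b) Suppose that $A$ and $B$ meet. If $X$ is a gap of $A-B$ and $Y$ is a gap of $B-A$, then some single vertex lies on all $A$–$B$ paths from $X$ to $Y$.*

*Proof.* For (b), suppose that two such paths are disjoint. Let $P\subseteq X$ and $Q\subseteq Y$ be the subpaths joining their ends. By symmetry, assume that $P$ is no longer than $Q$. Replacing $P$ in $A$ by $Q$ and the two paths gives a longer cycle, which is impossible. Now apply Menger's theorem to $X$ and $Y$, after deleting all other vertices of $A\cup B$ from $G$.

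For (a), if $A$ and $B$ were disjoint, there would be two disjoint $A$–$B$ paths. The same replacement, with arcs $P\subseteq A$ and $Q\subseteq B$ joining their ends, would give a longer cycle. ∎

## 3. Proof of Theorem 1

A leaf of a spanning tree is not a cut vertex of $G$, so by transitivity $G$ is 2-connected. Fix an orientation of each longest cycle. A *random cycle* means a uniformly random longest cycle. By transitivity, it contains any given vertex with probability $\rho=L/n$. We may assume that $\rho\le5^{-j-1}$, since otherwise the theorem is immediate. Put
$$\theta=\rho\sqrt L=L^{3/2}/n.$$

The *weight* of a path is the probability that a random cycle meets it. A gap is *$t$-heavy* if its weight is at least $t$. For independent random cycles $A$ and $B$, let
$$f(t)=\mathbb E\,[\text{number of $t$-heavy gaps of }A-B].$$

**Lemma 3.** *Let $\rho\le t\le1$. Fix a longest cycle $A$ and a vertex $u$ on it, and let $B$ be a random cycle. With probability at least $1-2t$, the vertex $u$ lies in a $t$-heavy gap of $A-B$.*

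*Proof.* Starting from $u$, grow a path along $A$ until its weight is first at least $t$. This must happen, because a spanning path of $A$ has weight $1$ by Lemma 2(a). Each vertex adds at most $\rho$ to the weight, so the path has weight at most $t+\rho\le2t$. Whenever $B$ misses this path, it lies in a $t$-heavy gap of $A-B$. ∎

**Lemma 4.** *If $\rho\le t\le1$, then $t\,f(5t)\le3\theta\,f(t)$.*

*Proof.* Let $A,B,C$ be independent random cycles. A *link* is an $A$–$B$ path that runs forwards along $C$ and whose first vertex lies both in a $t$-heavy gap of $A-B$ and in a $t$-heavy gap of $C-B$.

Distinct links are disjoint: from any vertex of a link, we recover the link by following $C$ backwards to $A$ and forwards to $B$. We estimate the expected number of links by fixing two of the cycles at a time.

*Lower bound: fix $A$ and $C$.* Let $X$ be a $5t$-heavy gap of $C-A$, and let $u\in V(A)\cap V(C)$ be the vertex just before $X$ on $C$. Apply Lemma 3 to $u$ on $A$ and to $u$ on $C$. With probability at least $5t-2t-2t=t$, the cycle $B$ meets $X$ and $u$ lies in $t$-heavy gaps of both $A-B$ and $C-B$. In that case, following $C$ from $u$ to the first vertex of $B$ gives a link. Different gaps $X$ give different vertices $u$. Averaging over $A$ and $C$, the expected number of links is at least $t\,f(5t)$.

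For the upper bound, call a gap *long* if it has at least $\sqrt L$ vertices. Call a link *good* if it ends in a long gap of $B-A$, and *bad* otherwise.

*Good links: fix $A$ and $B$.* A good link joins a $t$-heavy gap $X$ of $A-B$ to one of the at most $\sqrt L$ long gaps $Y$ of $B-A$. For each such pair, Lemma 2(b) gives a vertex, not depending on $C$, that lies on every link from $X$ to $Y$. The cycle $C$ contains this vertex with probability $\rho$, and links are disjoint. So the pair contributes at most $\rho$ links in expectation. Averaging over $A$ and $B$, the expected number of good links is at most $\rho\sqrt L\,f(t)=\theta f(t)$.

*Bad links: fix $B$ and $C$.* The last vertex of a link is the vertex of $C$ just after some $t$-heavy gap of $C-B$. These candidate vertices do not depend on $A$, and each ends at most one link. For each candidate $v$, fix a subpath of $B$ that contains $v$ and has $\lceil\sqrt L\,\rceil$ vertices. If $v$ ends a bad link, then $A$ meets this subpath, which has probability at most $\rho\lceil\sqrt L\,\rceil\le2\theta$. Averaging over $B$ and $C$, the expected number of bad links is at most $2\theta f(t)$.

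Together, the three estimates give $t\,f(5t)\le\theta f(t)+2\theta f(t)$. ∎

Lemma 3 gives $f(1/5)\ge3/5$, and trivially $f\le n$. Apply Lemma 4 with $t=5^{-2},5^{-3},\dots,5^{-j-1}$ to obtain
$$\frac35\ \le\ f(1/5)\ \le\ \bigl(3\cdot5^{j+1}\theta\bigr)^j f(5^{-j-1})\ \le\ \frac35\,\bigl(5^{j+2}\theta\bigr)^j\,n.$$
Hence $L^{3/2}/n=\theta\ge5^{-j-2}n^{-1/j}$. This proves Theorem 1. ∎

## 4. Intersections of longest cycles

The second theorem of [6] states that, for $r\ge2$, any two longest cycles of an $r$-connected graph share $\Omega(r^{5/8})$ vertices. It follows from their lemma that two longest cycles with $k\ge1$ common vertices can be separated by $O(k^{8/5})$ vertices. Ma and Zhao [9] improved these bounds to $\Omega(r^{2/3})$ and $O(k^{3/2})$. The intersection bound was later raised to $\Omega(r^{8/11})$ by Chen [3] and to $\Omega(r)$ by Ma, Ning and Zhao [8].

We give a short proof of the bounds of [9]. The auxiliary graph comes from Chen, Faudree and Gould [4], and the idea of combining two of its 4-cycles comes from [9]. What is new is that we colour the 4-cycles by comparing lengths. This removes the analysis of the orders in which paths attach to the cycles.

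**Theorem 5.** *If two longest cycles $A,B$ of a graph $G$ share exactly $k\ge1$ vertices, then some set of at most $6k^{3/2}$ vertices meets all $A$–$B$ paths. Consequently, for $r\ge2$, any two longest cycles of an $r$-connected graph share at least $(r/6)^{2/3}$ vertices.*

*Proof.* Take a largest family of disjoint $A$–$B$ paths. At most $k$ of them are single vertices. Call the others *rungs*, and let $m$ be their number. By Menger's theorem, the first assertion follows once we show $m\le5k^{3/2}$.

Let $H$ be the bipartite graph whose sides are the gaps of $A-B$ (the *$A$-gaps*) and the gaps of $B-A$ (the *$B$-gaps*), with one edge for each rung. Each side has at most $k$ vertices, and $H$ is simple by Lemma 2(b).

A 4-cycle $Q$ of $H$ gives a cycle $Z_Q$ of $G$, consisting of four rungs and a subpath of each of the four gaps. Colour $Q$ *red* if its two subpaths in $A$ have total length at most that of its two subpaths in $B$. Otherwise colour it *blue*.

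*Step 1: no two vertex-disjoint red 4-cycles $Q,Q'$ have $A$-gaps that alternate around $A$.*

Suppose they do. Removing the edges and inner vertices of the two subpaths of $Z_Q$ from $A$ leaves two arcs. The symmetric difference of edge sets $A\triangle Z_Q$ consists of these arcs and two disjoint paths pairing up their ends. Since $Q$ is red, it has more edges than $A$, so it is not a single cycle. It is therefore two disjoint cycles, one through each arc.

By alternation and disjointness, $Z_{Q'}$ meets each of these two cycles in exactly one subpath, of positive length. Hence $A\triangle Z_Q\triangle Z_{Q'}$ is a single cycle. Since $Q'$ is also red, this cycle is longer than $A$, a contradiction.

*Step 2: if $H$ has $W$ two-edge paths, then it has at most $2W$ red 4-cycles.*

As long as some two-edge path lies in exactly one or two of the remaining red 4-cycles, discard those cycles. At most $2W$ cycles are discarded. Suppose that some remain. Then any three vertices of a remaining cycle can be completed to a remaining cycle in at least three ways.

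Place the $A$-gaps of the remaining cycles on a circle, in their order along $A$. Join two of them by a chord if they lie in a common remaining cycle. This graph has minimum degree at least $3$. An outerplanar graph has a vertex of degree at most $2$, so two chords cross. Thus two remaining cycles $Q,Q'$ have alternating $A$-gaps.

Choose the two $B$-gaps of $Q'$ afresh, one at a time. Each time there are at least three choices, so we can avoid both $B$-gaps of $Q$. This contradicts Step 1.

*Step 3: counting.*

By symmetry there are also at most $2W$ blue 4-cycles. For each of the at most $k^2$ pairs $p$ of vertices on the same side of $H$, let $c_p$ be its number of common neighbours. Each 4-cycle contains two such pairs, so
$$\sum_pc_p=W,\qquad \sum_p\binom{c_p}{2}\le8W.$$
Thus $\sum_pc_p^2\le17W$, and Cauchy–Schwarz gives $W\le17k^2$. Using Cauchy–Schwarz again, together with $m\le k^2$,
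$$(2m)^2\le2k\sum_{x\in V(H)}\deg(x)^2=2k\,(2W+2m)\le72k^3.$$
Hence $m\le5k^{3/2}$, proving the first assertion.

Finally, let $G$ be $r$-connected with $r\ge2$. Any two longest cycles $A,B$ meet, by Lemma 2(a). Each has more than $r$ vertices, since $G$ has minimum degree at least $r$. After deleting fewer than $r$ vertices, the graph is still connected and contains vertices of both cycles, so it contains an $A$–$B$ path. Therefore $r\le6k^{3/2}$. ∎
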